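\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
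\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\w}{{\underline w}}

\numberwithin{equation}{section}

\begin{document}

\title[BGN extensions and cylinders]{BGN extensions and cylinders in moduli spaces of bundles and coherent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth complex curve of genus $g\geq 2$ and let $q>1$ be a prime power. We prove that the moduli space $\SU_C(q)$, together with its Brauer class, is not stably birational to any pair of smaller dimension. Hence the reduction of King and Schofield is optimal whenever the greatest common divisor of rank and degree is a prime power. If $(g,q)\neq(2,2)$, we also prove that $\SU_C(q)$ has no open subset of the form $Y\times\bA^1$ or $Y\times\Gm$. Both results follow from a bound which holds in every non coprime type, for bundles and for coherent systems, on smooth and on nodal reducible curves.
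\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the birational geometry of moduli spaces of vector bundles and of coherent systems on a curve, when their numerical invariants have a common factor. Let $C$ be a smooth complex projective curve of genus $g\geq 2$ and let $\Lambda$ be a line bundle of degree $d$. We write $\SU_C(r,\Lambda)$ for the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$, we write $\SU^s_C(r,\Lambda)$ for its stable locus, and we omit $\Lambda$ when it is trivial. These varieties are unirational, and their rationality is a classical problem (see \cite{New,KS}, and \cite{BB12} for an approach through coherent systems).
\vspace{2mm}

The stable locus carries a Brauer class $\beta$, the obstruction to the existence of a Poincar\'e bundle (see \cite{Ram,BBGN}). Set $h=\gcd(r,d)$. King and Schofield proved in \cite{KS} that there is a birational equivalence
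\begin{equation}
\label{EQ:KS}
\SU_C(r,\Lambda)\sim \SU_C(h)\times \bA^{(r^2-h^2)(g-1)} \tag{$*$}
\end{equation}
which respects the Brauer classes. Hoffmann extended this to bundles with additional structure in \cite{Hof}. For $h=1$ one gets rationality. For $h>1$ the argument stops at $\SU_C(h)$, and one would like to know whether further affine factors can be split off. The non vanishing of $\beta$ says very little about this, since Brauer classes of any order already exist on rational surfaces.
\vspace{2mm}

We show that, when $h$ is a prime power, no further factor can be split off compatibly with $\beta$. This holds on every curve. It remains true if one first multiplies by a projective space, passes to a cover of degree prime to $h$, and lets $\beta$ ramify along the coordinate hyperplanes of the factor. For arbitrary $h$ we prove that at least $(q^2-1)(g-1)$ dimensions always remain, where $q$ is any prime power dividing $h$.
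\vspace{2mm}

This has consequences which do not mention the Brauer class. If $q>1$ is a prime power and $(g,q)\neq(2,2)$, then $\SU_C(q)$ contains no {\it cylinder}, that is, no open subset $Y\times \bA^1$. In fact no connected linear algebraic group acts non trivially on any open subset of it (see Theorem \ref{THM:SU}). Moreover, its ring of generalized theta functions has no non zero locally nilpotent derivation (see Corollary \ref{COR:theta}). For the problem of finding cylinders in Fano varieties the reader can see \cite{KPZ,CPPZ}. To our knowledge these statements are new. They fall short of deciding the rationality of $\SU_C(q)$: what they show is that the general curve of a ruling, if there is one, has at least three branches through the singular locus.
\vspace{2mm}

The main bound holds also for coherent systems of type $(r,d,k)$ with $k<r$. For large values of the stability parameter these are described by BGN extensions (see \cite{BGN97,BG02}), and Brivio and Favale carried this description over to polarized nodal reducible curves in \cite{BF}. We work in their setting, so our bound applies to the components found in \cite[Theorem 4.1]{BF}. Notation and tools are collected in Section \ref{SEC:prel}.
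\vspace{2mm}

In Section \ref{SEC:framed} we prove the key result: the class of the twisted Poincar\'e bundle in $K$-theory cannot be defined with fewer parameters than the bundle itself (see Theorem \ref{THM:incompressible}). This is in contrast with the untwisted case, where the class of a bundle on a curve is just its rank and determinant. The reason is that the twisted class tells apart the fixed points of a Heisenberg group on a moduli space of framed bundles. Counting fixed points modulo $p$ in order to bound the dimension of an image is an idea we borrow from \cite{CF,Bro}; see also \cite{RY,Hau}, and \cite{Mer} for the related degree formulas of Rost.
\vspace{2mm}

In Section \ref{SEC:BGN} we use BGN extensions to pass from rank $q$ to arbitrary type, and we prove the main bound (see Theorem \ref{THM:main}). Section \ref{SEC:SU} contains the applications to $\SU_C(r,\Lambda)$.

\section{Preliminaries and technical lemmas}
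\label{SEC:prel}

All fields are finitely generated over $\bC$, and transcendence degrees are taken over $\bC$. Varieties are irreducible.

\subsection{Bundles and coherent systems}
\label{SUBSEC:setup}
Let $C$ be a connected projective nodal curve whose components $C_1,\dots,C_\gamma$ are smooth of genus $g_i\geq 2$. The case $\gamma=1$ of a smooth curve is included. We set
$$C^\nu=\bigsqcup_{i=1}^\gamma C_i,\qquad g=\sum_{i=1}^{\gamma}g_i,$$
and we choose a point $c_i$ on each $C_i$. If $\gamma>1$ we fix a polarization $\w$ on $C$. If $\gamma=1$, then $\w$-stable just means stable.

Fix integers $0\leq k<r$ and line bundles $\Lambda_i$ of degree $d_i$ on $C_i$. We set
$$\rho=r-k,\qquad d=\sum_{i=1}^\gamma d_i,\qquad h=\gcd(r,k,d_1,\dots,d_\gamma).$$
Let $\cM$ be the moduli space of $\w$-stable vector bundles of rank $\rho$ on $C$ whose restriction to each $C_i$ is stable with determinant $\Lambda_i$. We assume that it is not empty (see \cite{Tei95} for the multidegrees which occur). A bundle on $C$ is given by its restrictions and by gluing isomorphisms at the nodes, so $\cM$ is smooth and irreducible.

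\begin{definition}
If $k=0$ we set $\cN=\cM$. If $k>0$ we assume that $d>0$, that $k\leq d+\rho(p_a(C)-1)$ and, when $\gamma>1$, that $\w$ is good in the sense of \cite{BF}. In this case $\cN\to\cM$ denotes the Grassmannian fibration whose fiber over $F$ is $\Gr(k,H^1(F^*))$.
\end{definition}

When $k>0$, a point of $\cN$ is a BGN extension
$$0\to V\otimes\OO_C\to E\to F\to 0,\qquad \dim V=k.$$
The coherent system $(E,V)$ belongs to the terminal moduli space of type $(r,d,k)$, by \cite{BG02} if $\gamma=1$ and by \cite[Theorem 3.11]{BF} otherwise. Thus $\cN$ is an open subset of the locus of the component $Y_{d_1,\dots,d_\gamma}$ of \cite[Theorem 4.1]{BF} where the determinants of the restrictions are fixed. If $\gamma=1$ and $k=0$, then $\cN=\SU_C^s(r,\Lambda_1)$.

\subsection{Twisted bundles}
The moduli stack of the bundles in $\cM$ is a $\Gm$-gerbe over $\cM$. We denote by $\beta\in\Br(\cM)$ its class, and we use the same letter for the pull-back to $\cN$.

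Let $W$ be a complex vector space and let $P$ be a $\PGL(W)$-torsor over a field $K$. We denote by $[P]\in\Br(K)$ the class of the gerbe $[P/\GL(W)]$, with the sign convention for which it is also the class of the central simple algebra associated to $P$. A {\it $P$-twisted sheaf} on $C_K$ (resp. a {\it $P$-twisted vector space}) is a $\GL(W)$-equivariant coherent sheaf on $C\times P$ (resp. on $P$) on which scalars act with weight one. For instance $W\otimes\OO$ is a twisted sheaf. The groups $\Hom$ and $\Ext^1$ between twisted objects have weight zero, so they descend to $K$-vector spaces. We will use the following standard facts (see \cite{KS,Hof}).
\begin{enumerate}
\item[(B1)] Two $\PGL(W)$-torsors over $K$ with the same class are isomorphic.
\item[(B2)] A point $z\in\cM(K)$ is the moduli point of a $P$-twisted bundle if and only if $z^*\beta=[P]$. This twisted bundle is then unique up to isomorphism, since stable bundles are simple.
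\end{enumerate}

\begin{lemma}
\label{LEM:index}
The index of $\beta$ over $\bC(\cN)$ divides $h$.
\end{lemma}

\begin{proof}
Let $\cF$ be the twisted bundle given by (B2) for some torsor of class $\beta$. If $U\neq 0$ is a twisted vector space, or the dual of one, then $\End(U)$ descends to a central simple algebra of class $\pm\beta$. So the index divides $\dim U$. We apply this to a fiber of $\cF$, which has dimension $\rho$; to $H^0(C_i,\cF|_{C_i}(nc_i))$ with $n\gg0$, whose dimension is congruent to $d_i$ modulo $\rho$; and to the tautological subspace of $H^1(\cF^*)$, which has dimension $k$.
\end{proof}

\subsection{Brauer classes on tori}
From now on $p$ is a prime, $q=p^m$ with $m\geq1$, and $\dim W=q$. The next lemma relies on the graded form of Wedderburn's theorem (compare \cite{TW}).

\begin{lemma}
\label{LEM:torus}
Let $K=K_0(t_1,\dots,t_a)$ be purely transcendental over $K_0$, let $R=K_0[t_1^{\pm1},\dots,t_a^{\pm1}]$ and let $b\in\Br(R)$. Assume that the $p$-part of the index of $b_K$ divides $q$. Then, after replacing $K_0$ by an extension of degree prime to $p$ and the $t_i$ by roots of order prime to $p$, the following holds. There is a $\PGL(W)$-torsor $P$ over $K$ with $[P]=b_K$ whose function field is a purely transcendental extension
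$$K(P)=L_0(s_1,\dots,s_a),$$
where the subfield $L_0$ and the lines $L_0s_i$ are preserved by $\PGL(W)$. In particular $\trdeg L_0=\trdeg K_0+q^2-1$.
\end{lemma}

\begin{proof}
For any $n$, the \'etale cohomology $H^*(R,\Z/n)$ is a free $H^*(K_0,\Z/n)$-module, with a basis given by the products of distinct Kummer classes $(t_i)$. By the Kummer sequence, a class of $\Br(R)$ killed by $n$ can therefore be written in terms of symbol algebras as
\begin{equation}
\label{EQ:symbols}
b_0+\sum_i(u_i,t_i)_n+\sum_{i<j}n_{ij}(t_i,t_j)_n,\qquad b_0\in\Br(K_0)[n],\quad u_i\in K_0^*.
\end{equation}
Apply this to the prime to $p$ part of $b$. We see that it is killed by splitting $b_0$ and extracting $n$-th roots of the $t_i$, with $n$ prime to $p$. So we can assume that $b$ is $p$-primary. Then the index of $b_K$ divides $q$.

Now write $b$ itself in the form \eqref{EQ:symbols}, and set $\Gamma=\frac1n\Z^a$. The natural $\Z^a$-grading of $R$ extends to a $\Gamma$-grading of each algebra in \eqref{EQ:symbols}. Hence $b$ is the class of a $\Gamma$-graded Azumaya $R$-algebra $B'$. Graded $R$-modules are free, so $B'$ has a minimal non zero graded left ideal $I$, namely one of least rank. The algebra $B=\End_{B'}(I)^{op}$ is a graded Azumaya algebra of class $b$. By minimality of $I$, its non zero homogeneous elements are invertible. As $\Gamma$ can be ordered, $B$ is a domain. Thus $B\otimes_RK$ is a division algebra, and its degree divides $q$. A suitable matrix algebra $D$ over $B$ is then a graded Azumaya algebra of degree $q$ and class $b$.

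The grading is an action of the torus $\Spec\bC[\Gamma]$ on $R$ and on $D$. It induces an action on the $\PGL(W)$-torsor $\Spec A\to\Spec R$ associated to $D$, and this action commutes with $\PGL(W)$. In other words, $A$ is a $\Gamma$-graded domain and $\PGL(W)$ preserves the grading. Let $P$ be the generic fiber of this torsor and let $L_0\subset K(P)$ be the field of homogeneous fractions of degree zero. The degrees of the non zero homogeneous fractions form a lattice between $\Z^a$ and $\Gamma$. It is enough to take for $s_1,\dots,s_a$ homogeneous fractions whose degrees are a basis of this lattice.
\end{proof}

\subsection{Fixed points modulo $p$}
Let $G$ be an elementary abelian $p$-group, and let $H^*_G$ denote equivariant singular cohomology with coefficients in $\Z/p$. We use the subscript $loc$ for the localization at the classes $c_1(\lambda)\in H^2_G(pt)$ of the non trivial characters $\lambda$ of $G$. These are not zero divisors, so $H^*_G(pt)_{loc}\neq0$.

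Let $S$ be a smooth projective $G$-variety; the action need not be faithful. The normal bundle $N_T$ of a component $T$ of $S^G$ does not contain the trivial character, so its Euler class $e(N_T)$ is invertible in $H^*_G(T)_{loc}$. If $Z$ is a union of components of $S^G$ and $\alpha\in H_G^*(S)$, we set
$$I(S,Z,\alpha)=\sum_{T\subseteq Z}\int_T\frac{\alpha|_T}{e(N_T)}\in H^*_G(pt)_{loc}.$$

\begin{lemma}
\label{LEM:localization}
Let $f\colon S\to S'$ be an equivariant morphism of smooth projective $G$-varieties. Let $Z'$ be a union of components of $S'^G$ and let $Z=S^G\cap f^{-1}(Z')$. Then $I(S,Z,\alpha)=I(S',Z',f_*\alpha)$.
\end{lemma}

\begin{proof}
By the localization theorem (see \cite[\S4]{Qui}), the restriction $H_G^*(S)_{loc}\to H^*_G(S^G)_{loc}$ is an isomorphism. Let $1_Z$ be the class which restricts to $1$ on $Z$ and to $0$ on the other components. By the self-intersection formula, $1_Z\cdot\alpha$ is the sum of the push-forwards of the classes $\alpha|_T/e(N_T)$ with $T\subseteq Z$. So $I(S,Z,\alpha)=\int_S1_Z\cdot\alpha$. As $1_Z=f^*1_{Z'}$, the claim follows from the projection formula.
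\end{proof}

\section{Framed bundles and the Heisenberg group}
\label{SEC:framed}

In this section we deal only with the normalization $C^\nu$. We identify $W$ with the space of functions on $(\Z/p)^m$. Let $\tilde G\subset\GL(W)$ be the Heisenberg group, which is generated by the translations and by the multiplications by characters. Its center is the group $\mu_p$ of scalars, and we set
$$G=\tilde G/\mu_p\simeq(\Z/p)^{2m}\subset\PGL(W).$$
By the Stone--von Neumann theorem, $W$ is the only irreducible representation of $\tilde G$ on which $\mu_p$ acts with weight one. In particular
\begin{equation}
\label{EQ:absorb}
W\otimes\lambda\simeq W\quad\text{for every character $\lambda$ of $G$.}
\end{equation}

A {\it $G$-field} is a field with an action of $G$ by $\bC$-automorphisms. By equivariant resolution of singularities, it is the function field of a smooth projective $G$-variety, which we call a {\it model}.

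\begin{definition}
Let $S$ be a regular noetherian $\bC$-scheme, affine or projective, with an action of $G$. We denote by $\KK(S)$ the Grothendieck group of the $\tilde G$-equivariant coherent sheaves on $C^\nu\times S$ on which $\mu_p$ acts with weight one. Here the action on $C^\nu$ is trivial. We write $\KK(A)$ for $\KK(\Spec A)$.
\end{definition}

Such sheaves have finite locally free resolutions of the same kind, so $\KK$ has pull-backs along all equivariant morphisms. If $G$ acts trivially on $S$, each of these sheaves is of the form $W\otimes H$, for a unique coherent sheaf $H$ on $C^\nu\times S$. In particular we have a homomorphism
$$\tau\colon\KK(\bC)\to\Pic(C^\nu),\qquad [W\otimes H]\mapsto\det H.$$
The next lemma shows that a class given only at the generic point has a well defined value at every fixed point.

\begin{lemma}
\label{LEM:specialization}
Let $S$ be a model of a $G$-field $L$ and let $\xi\in\KK(L)$. Choose a class $\tilde\xi\in\KK(S)$ which restricts to $\xi$, and consider
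$$\tau_\xi\colon S^G\to\Pic(C^\nu),\qquad x\mapsto\tau(\tilde\xi|_x).$$
Then the following hold:
\begin{enumerate}[(a)]
\item $\tau_\xi$ does not depend on the choice of $\tilde\xi$;
\item if $f\colon S'\to S$ is a dominant equivariant morphism of smooth projective $G$-varieties, then $\tau_{f^*\xi}=\tau_\xi\circ f$;
\item if the line bundle $\det\xi$ on $C^\nu_L$ is trivial, then $\tau_\xi$ is constant on each component of $S^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\tilde\xi$ exists, since equivariant coherent sheaves extend from the generic fiber.

(a) By the localization sequence, the kernel of $\KK(\OO_{S,x})\to\KK(L)$ is generated by the sheaves which are killed by a non zero element of $\OO_{S,x}$. So it is enough to prove the following claim. Let $A$ be a regular local ring with residue field $\bC$ and with an action of $G$. If a sheaf $\cT$ is killed by some $f\in A\setminus\{0\}$, then $[\cT]\in\KK(A)$ restricts to zero in $\KK(\bC)$.

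We use induction on $\dim A$; in dimension zero we have $\cT=0$. Choose an eigenvector $t\in\mathfrak m_A\setminus\mathfrak m_A^2$ for $G$, with character $\lambda$. The sheaf $\cT$ is an iterated extension of sheaves killed by $t$ and of a sheaf on which $t$ is injective, so we can treat these two cases separately.

If $t\cT=0$, the restriction of $[\cT]$ to $\KK(A/t)$ is $[\cT]-[\cT\otimes\lambda]$. This maps to zero in $\KK(\bC)$ by \eqref{EQ:absorb}.

If $t$ is injective on $\cT$, the restriction is $[\cT/t\cT]$. Write $f=t^jf'$ with $f'\notin(t)$. Then $f'$ kills $\cT$, and it is not zero in $A/t$. We conclude by induction.
\vspace{2mm}

(b) It is enough to observe that $f^*\tilde\xi$ restricts to $f^*\xi$.
\vspace{2mm}

(c) Let $T$ be a component of $S^G$. We have $\tilde\xi|_T=W\otimes\eta$ for a class $\eta$ on $C^\nu\times T$. So $\tau_\xi|_T$ is the morphism to the Picard scheme defined by $\det\eta$. The line bundle $\det\tilde\xi$ is trivial on the generic fiber of $C^\nu\times S\to S$, hence on all fibers. This gives $\tau_\xi(x)^{\otimes q}\simeq\OO_{C^\nu}$ for all $x\in T$. Therefore $\tau_\xi|_T$ has finite image, and it is constant.
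\end{proof}

A {\it framed bundle} on $C_i$ is a pair $(E,\phi)$, where $E$ is a bundle of rank $q$ with trivial determinant and $\phi\colon E_{c_i}\to W$ is a non zero linear map. We say that it is {\it stable} if $E$ is semistable and no non zero subbundle $E'\subseteq E$ of degree zero satisfies $\phi(E'_{c_i})=0$. For a rational parameter $0<\delta<1/q$, this condition is equivalent both to $\delta$-stability and to $\delta$-semistability of framed modules in the sense of Huybrechts and Lehn. By \cite[Theorem 0.1]{HL}, semistable framed modules have a projective moduli space, which is fine on the stable locus. So stable framed bundles have a projective fine moduli space $X_i$, with a universal bundle $\cE_i$ on $C_i\times X_i$.

Stable framed bundles have no non trivial automorphisms. Hence $X_i$ is open in a vector bundle over the stack of bundles with trivial determinant. In particular it is smooth and irreducible, of dimension $g_i(q^2-1)$. The group $\GL(W)$ acts on $X_i$ by composition with $\phi$, and this action factors through $\PGL(W)$. There is a unique linearization of $\cE_i$ which makes the universal framing equivariant, and it has weight one. We set
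$$X=X_1\times\dots\times X_\gamma,\qquad\dim X=g(q^2-1),$$
with the diagonal action. We denote by $\cE$ the bundle on $C^\nu\times X$ given by the $\cE_i$.

\begin{proposition}
\label{PROP:fixed}
The map $\tau_{[\cE]}$ is a bijection from $X^G$ onto the finite group of $q$-torsion points of $\Pic(C^\nu)$.
\end{proposition}

\begin{proof}
We can assume $\gamma=1$. Let $(E,\phi)$ be a fixed point. The linearization of $\cE$ gives an action of $\tilde G$ on $E$, of weight one, for which $\phi$ is equivariant. As $E$ has rank $q$, we get $E\simeq W\otimes H$ for a line bundle $H$. Then $H^{\otimes q}\simeq\det E$ is trivial, and $H$ is the value of $\tau_{[\cE]}$. By Schur's lemma, $\phi\colon W\otimes H_{c_1}\to W$ is an isomorphism, unique up to a scalar. So $H$ determines the isomorphism class of $(E,\phi)$. Conversely, for each $q$-torsion line bundle $H$ this pair is stable and fixed by $G$.
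\end{proof}

We can now prove that the class of $\cE$ depends on all the moduli.

\begin{theorem}
\label{THM:incompressible}
Let $L'$ be a $G$-field which is a finite extension of degree prime to $p$ of the $G$-field $\bC(X)(y_1,\dots,y_u)$, where the variables $y_j$ are invariant. Let $L_0\subseteq L'$ be a $G$-stable subfield containing $\bC$. If $[\cE]\in\KK(L')$ belongs to the image of $\KK(L_0)$, then
$$\trdeg L_0\geq g(q^2-1).$$
\end{theorem}

\begin{proof}
Let $\xi\in\KK(L_0)$ be a class which maps to $[\cE]$. Choose models $S$ of $L'$ and $S_0$ of $L_0$ such that the inclusions of fields are induced by equivariant morphisms
$$(f,f')\colon S\to X\times\bP^u,\qquad\pi\colon S\to S_0.$$
Here $G$ acts trivially on $\bP^u$ and on $\OO_{\bP^u}(1)$, and $(f,f')$ has degree $n$ prime to $p$. Set $\alpha=f'^*c_1(\OO(1))^u\in H^{2u}_G(S)$, so that $f_*\alpha=n$. Consider
$$Z=\{x\in S^G\,|\,\tau_{[\cE]}(x)=\OO_{C^\nu}\},\qquad Z_0=\{x\in S_0^G\,|\,\tau_\xi(x)=\OO_{C^\nu}\}.$$
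We compute $I(S,Z,\alpha)$ in two ways.

By Proposition \ref{PROP:fixed} there is exactly one point $o\in X^G$ where $\tau_{[\cE]}$ is trivial, and it is an isolated fixed point. By Lemma \ref{LEM:specialization}(b) we have $Z=S^G\cap f^{-1}(o)$. Lemma \ref{LEM:localization} gives
$$I(S,Z,\alpha)=\frac{n}{e(T_oX)}\neq0.$$

On the other hand, $\det\xi$ becomes trivial over $L'$, so it is trivial over $L_0$. By Lemma \ref{LEM:specialization}(c), $Z_0$ is a union of components of $S_0^G$. By Lemma \ref{LEM:specialization}(b), $Z=S^G\cap\pi^{-1}(Z_0)$. Lemma \ref{LEM:localization} gives
$$I(S,Z,\alpha)=I(S_0,Z_0,\pi_*\alpha).$$
Hence $\pi_*\alpha\neq0$. Its degree is $2(u-\dim S+\dim S_0)=2(\dim S_0-\dim X)$, which therefore cannot be negative.
\end{proof}

\section{Brauer classes and BGN extensions}
\label{SEC:BGN}

We return to the variety $\cN$ of Subsection \ref{SUBSEC:setup}. We assume that $p$ divides $h$, and we take for $q$ the largest power of $p$ dividing $h$.

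Consider the open subset of $X$ where all the bundles are stable and all the framings are isomorphisms. The group $\PGL(W)$ acts freely on it. So, over the field $K_X=\bC(X)^{\PGL(W)}$, we get a torsor $P_X$ with function field $\bC(X)$. Each $\cE_i$ defines a $P_X$-twisted bundle on $C_i$, whose moduli point dominates $\SU_{C_i}(q)$. Our first step is to parametrize $\cN$ by extensions built from these twisted bundles.

\begin{proposition}
\label{PROP:parametrization}
There are a purely transcendental extension $K_1$ of $K_X$ and a dominant morphism $\Spec K_1\to\cN$ with the following properties:
\begin{enumerate}[(a)]
\item the induced point of $\cM(K_1)$ is the moduli point of a $(P_X)_{K_1}$-twisted bundle $\cF$, so that $\beta_{K_1}=[P_X]_{K_1}$;
\item there are line bundles $A_i$ and $B_i$ on $C_i$, defined over $\bC$, and exact sequences of twisted bundles
\begin{equation}
\label{EQ:extension}
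0\to W^{\oplus j}\otimes A_i\to\cF|_{C_i}\to\cE_i\otimes B_i\to0,\qquad j=\rho/q-1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a stable bundle $F_0$ on $C_i$ of rank $\rho$ and determinant $\Lambda_i$. Choose $A_i$ such that $F_0\otimes A_i^{-1}$ is globally generated and has no $H^1$. Since $q$ divides $d_i$ and $\rho$, there is a line bundle $B_i$ with
$$B_i^{\otimes q}\simeq\Lambda_i\otimes A_i^{\otimes(q-\rho)}.$$
Consider the stack of all extensions of vector bundles
$$0\to A_i^{\oplus(\rho-q)}\to F\to E\otimes B_i\to0$$
on $C_i$, where $E$ has rank $q$ and trivial determinant. It is smooth with irreducible fibers over the irreducible stack of the bundles $E$, so it is irreducible. Consider the open substack where $F$ is stable and $H^1(F\otimes A_i^{-1})=0$. It is not empty, because $\rho-q$ general sections of $F_0\otimes A_i^{-1}$ span a subbundle. It is smooth over the stack of the bundles $F$, so it dominates $\SU_{C_i}(\rho,\Lambda_i)$. Hence the generic extension of the generic $E$ is a generic stable bundle of rank $\rho$ and determinant $\Lambda_i$.
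\vspace{2mm}

We now construct $K_1$ in three steps. Each of them replaces the current field by the function field of a vector space over it.

First we take the generic point of $\bigoplus_i\Ext^1(\cE_i\otimes B_i,W^{\oplus j}\otimes A_i)$. This gives twisted bundles $\cF_i$ on the curves $C_i$. By the above argument their moduli points dominate $\prod_i\SU_{C_i}(\rho,\Lambda_i)$.

Next, for each node $x\in C_i\cap C_{i'}$ we take the generic point of $\Hom(\cF_{i,x},\cF_{i',x})$. These maps are isomorphisms, and they glue the $\cF_i$ to a twisted bundle $\cF$ on $C$. Its restrictions and its gluings are generic, so $\cF$ is $\w$-stable and its moduli point dominates $\cM$.

Finally, if $k>0$, we take the generic point of
$$\Ext^1(\cF,W^{\oplus k/q}\otimes\OO_C).$$
Since $k\leq h^1(\cF^*)$, this is a BGN extension, and its components span a generic $k$-dimensional subspace of $H^1(\cF^*)$. The subspace does not depend on the choice of a basis of $W$, so we obtain a dominant point of $\cN$.

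The last assertion of (a) follows from (B2).
\end{proof}

The main result of the paper is the following.

\begin{theorem}
\label{THM:main}
Let $p$ be a prime dividing $h=\gcd(r,k,d_1,\dots,d_\gamma)$ and let $q$ be the largest power of $p$ dividing $h$. Let $K$ be a finite extension of degree prime to $p$ of a purely transcendental extension $\bC(\cN)(x_1,\dots,x_s)$. Assume that $K=K_0(t_1,\dots,t_a)$ is purely transcendental over a subfield $K_0\supseteq\bC$, and that $\beta_K$ belongs to the image of $\Br(K_0[t_1^{\pm1},\dots,t_a^{\pm1}])$. Then
$$\trdeg K_0\geq(q^2-1)(g-1).$$
\end{theorem}

\begin{proof}
By Lemma \ref{LEM:index}, the $p$-part of the index of $\beta_K$ divides $q$, so we can apply Lemma \ref{LEM:torus}. The replacements made there preserve our hypotheses and $\trdeg K_0$. We obtain a $\PGL(W)$-torsor $P$ over $K$ with $[P]=\beta_K$, and $G$-fields
$$L=K(P)=L_0(s_1,\dots,s_a),\qquad\trdeg L_0=\trdeg K_0+q^2-1.$$
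Since $G$ preserves the lines $L_0s_i$, the scheme $\Spec L_0[s_1,\dots,s_a]$ is an equivariant vector bundle over $\Spec L_0$. Pull-back along an equivariant vector bundle is an isomorphism on Grothendieck groups of equivariant coherent sheaves (see \cite[Theorem 4.1]{Tho}), and it preserves weights. Restriction to the generic point is surjective. Hence
\begin{equation}
\label{EQ:surjective}
\KK(L_0)\to\KK(L)\quad\text{is surjective.}
\end{equation}

By (B2), the tautological point of $\cM(K)$ is the moduli point of a $P$-twisted bundle $\cF'$. By restricting to $C^\nu$, to the generic point of $P$ and to $\tilde G\subset\GL(W)$, we get a class $[\cF']\in\KK(L)$. Let $A$ and $B$ be the line bundles on $C^\nu$ given by the $A_i$ and $B_i$ of Proposition \ref{PROP:parametrization}. We set
$$\xi=\big([\cF']-j\,[W\otimes A]\big)\otimes B^{-1}\in\KK(L).$$
We claim that $\xi$ becomes $[\cE]$ over a field $L'$ as in Theorem \ref{THM:incompressible}.
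\vspace{2mm}

Write $x=(x_1,\dots,x_s)$. The algebra $K\otimes_{\bC(\cN)(x)}K_1(x)$ is a product of fields, and its dimension over $K_1(x)$ is prime to $p$. So one of its factors $K'$ has degree prime to $p$ over $K_1(x)$. Over $K'$ both $P$ and $P_X$ have class $\beta_{K'}$, by Proposition \ref{PROP:parametrization}(a). By (B1) we can identify $P_{K'}$ with $(P_X)_{K'}$. Let $L'$ be the function field of this torsor.

On the one hand, the $G$-field $L'$ contains $L$. On the other hand, torsors under $\PGL(W)$ are geometrically integral, so $L'$ has degree $[K':K_1(x)]$ over the function field of $(P_X)_{K_1(x)}$. As $K_1(x)$ is purely transcendental over $K_X$, the latter field has the form $\bC(X)(y_1,\dots,y_u)$ with invariant variables.

The twisted bundles $\cF_{K'}$ and $\cF'_{K'}$ have the same moduli point, so they are isomorphic by (B2). By \eqref{EQ:extension}, the image of $\xi$ in $\KK(L')$ is $[\cE]$, as claimed.
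\vspace{2mm}

By \eqref{EQ:surjective}, the class $[\cE]\in\KK(L')$ comes from $\KK(L_0)$. Theorem \ref{THM:incompressible} gives
$$\trdeg K_0+q^2-1=\trdeg L_0\geq g(q^2-1),$$
and this concludes the proof.
\end{proof}

Consider pairs $(Y,b)$, where $Y$ is a variety and $b\in\Br(\bC(Y))$. We say that two pairs are {\it stably birational} if there is a $\bC$-isomorphism between purely transcendental extensions of their function fields which matches the two classes. For $(\cM,\beta)$ this is stable birationality of the moduli stack as a $\Gm$-gerbe.

\begin{corollary}
\label{COR:bound}
Let $p$ and $q$ be as in Theorem \ref{THM:main}. Then $\dim Y\geq(q^2-1)(g-1)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $(\cN,\beta)$ is stably birational to a pair $(Y,b)$;
\item there is a dominant, generically finite morphism $Y\times\Gm^a\to\cN$ of degree prime to $p$.
\end{enumerate}
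\end{corollary}

\begin{proof}
We apply Theorem \ref{THM:main} with $K_0=\bC(Y)$. In case (a) the class $\beta_K$ comes from $\Br(K_0)$. In case (b) it comes from $\Br(Y\times\Gm^a)$, since $\beta$ is defined on the whole of $\cN$.
\end{proof}

\section{On the moduli space $\SU_C(r,\Lambda)$}
\label{SEC:SU}

In this section $C$ is an arbitrary smooth curve of genus $g\geq2$ and $k=0$. We recall that $\dim\SU_C(q)=(q^2-1)(g-1)$, which is exactly the bound of Theorem \ref{THM:main}. By \cite{NR}, the smooth locus of $\SU_C(q)$ is $\SU_C^s(q)$ unless $(g,q)=(2,2)$. In that case $\SU_C(2)\simeq\bP^3$, and the stable locus is the complement of the Kummer surface.

\begin{theorem}
\label{THM:SU}
Let $q>1$ be a power of a prime $p$. Then the following hold:
\begin{enumerate}[(a)]
\item if $\gcd(r,\deg\Lambda)=q$, the least dimension of a pair stably birational to $(\SU_C^s(r,\Lambda),\beta)$ is $(q^2-1)(g-1)$;
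\item every dominant, generically finite morphism $Y\times\Gm\to\SU^s_C(q)$ has degree divisible by $p$;
\item if $(g,q)\neq(2,2)$, no non empty open subset of $\SU_C(q)$ is isomorphic to a product $Y\times\bA^1$ or $Y\times\Gm$;
\item if $(g,q)\neq(2,2)$, every action of a connected linear algebraic group on an open subset of $\SU_C(q)$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The lower bound is Corollary \ref{COR:bound}(a). It is attained by $\SU_C(q)$, by the equivalence \eqref{EQ:KS} of King and Schofield.
\vspace{2mm}

(b) We have $\dim Y=(q^2-1)(g-1)-1$, so this follows from Corollary \ref{COR:bound}(b).
\vspace{2mm}

(c) Since $\Gm\subset\bA^1$, it is enough to exclude $Y\times\Gm$. After shrinking $Y$ we can assume that it is smooth. Then $Y\times\Gm$ lies in the smooth locus, which is $\SU^s_C(q)$. The inclusion has degree one, and this contradicts (b).
\vspace{2mm}

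(d) A connected linear algebraic group is generated by subgroups isomorphic to $\Ga$ or $\Gm$. By Rosenlicht's cross section theorem (see \cite{Ros}), a variety with a non trivial action of one of these groups has an open subset isomorphic to $Y\times\bA^1$ or to $Y\times\Gm$. So the claim follows from (c).
\end{proof}

\begin{remark}
Part (b) holds also for $(g,q)=(2,2)$. In this case the lines through a node of the Kummer surface give a ruling of $\bP^3$ whose general member meets the strictly semistable locus in three points. So (b) does not extend, in general, to families of rational curves with three punctures. This example also shows that Theorem \ref{THM:main} alone cannot imply irrationality of the coarse moduli space.
\end{remark}

\begin{remark}
If $r$ is not a prime power, Corollary \ref{COR:bound} bounds the dimension of the affine spaces and tori which can be split off from an open subset of $\SU_C^s(r)$. We do not know whether $\SU_C(r)$ contains a cylinder in this case.
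\end{remark}

Let $\mathcal L$ be the determinant line bundle on $\SU_C(q)$, which is ample. We conclude with an application to the ring of generalized theta functions
$$\mathcal R=\bigoplus_{n\geq0}H^0(\SU_C(q),\mathcal L^{\otimes n}).$$
The link between cylinders and derivations of such rings is due to \cite{KPZ}; we include the short argument which is needed here.

\begin{corollary}
\label{COR:theta}
Let $q>1$ be a prime power with $(g,q)\neq(2,2)$. Then every locally nilpotent derivation of $\mathcal R$ is zero. Equivalently, the affine cone $\Spec\mathcal R$ has no non trivial action of $\Ga$.
\end{corollary}

\begin{proof}
Assume that there is a non zero locally nilpotent derivation. Since $\mathcal R$ is finitely generated, it has a homogeneous component $\partial\neq0$ of highest degree, which is again locally nilpotent. Choose a homogeneous $s\in\mathcal R$ such that $f=\partial s\neq0$ and $\partial f=0$.

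The graded ring $\ker\partial$ has transcendence degree $\dim\mathcal R-1>0$, so it contains a non zero homogeneous element of positive degree. After multiplying $s$ by it, we can assume $\deg f>0$. We have $\partial(s/f)=1$, so $\mathcal R_f$ is the polynomial ring $(\ker\partial)_f[s]$.

The degree in $s$ is then a second grading of $\mathcal R_f$, compatible with the first one. It defines an action of $\Gm$ on the open subset $\{f\neq0\}=\Spec(\mathcal R_f)_0$ of $\SU_C(q)$. This action is not trivial, because the function $s^{\deg f}/f^{\deg s}$ has weight $\deg f>0$. This contradicts Theorem \ref{THM:SU}(d).
\end{proof}

\end{document}
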